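\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
{\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}}
{\theoremstyle{definition}
 \newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}
\newcommand{\M}{\overline{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gys}{Gys}

\begin{document}

\title{Which varieties are quotients of affine space?}
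\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which complex projective varieties are GIT quotients of affine space, when the group may be non-reductive and the action non-linear. We prove that a normal variety is such a quotient, by a connected solvable group, as soon as it has a birational map to projective space that contracts only unirational divisors. In the opposite direction, a quotient by any linear algebraic group has $h^{p,1}=0$ for $p\ne1$ if it is smooth or has quotient singularities. Thus many rational varieties are not quotients. Together the two results decide the question in several families: a smooth Fano threefold is a quotient if and only if $b_3=0$, and for $g=2,3$ and $n\ge5$ the moduli space $\M_{g,n}$ is a quotient if and only if $n\le9$. We also show that the Cox ring of any blow-up of projective space along smooth unirational centers is the ring of invariants of a vector group. For points this is due to Mukai, and for linear centers to Doran and Giansiracusa.
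\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorems and their context}

Toric varieties, flag varieties and moduli of quiver representations are tractable largely for one reason. Each is a quotient of affine space, so its geometry can be read from polynomials in one set of variables. Doran and Giansiracusa \cite{DG14} found that this list grows considerably once non-reductive groups are admitted. They obtained every iterated blow-up of projective space along linear subspaces, and in particular $\M_{0,n}$, as a quotient of affine space by a solvable group, and they called such a presentation an algebraic uniformization. The finite generation question for $\Cox(\M_{0,n})$ that motivated them has since been answered \cite{CT15,Bra26}, and there are now general methods for constructing non-reductive quotients (see \cite{HHJ26} and its references). Here we take up the question of how far uniformization extends. Is it a feature of linear configurations, or does every rational variety have one? We show that the answer lies strictly in between.

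We work over $\C$. Let a linear algebraic group $G$ act on $\A^N$, not necessarily linearly. Write $B=\C[\A^N]$, and let $B_\chi$ be the space of semi-invariants of a character $\chi$. We say that a normal projective variety $X$ is a \emph{quotient of affine space by $G$} if, for some such action and character,
\begin{equation}\label{eq:def}
X\cong\Proj\bigoplus_{m\ge0}B_{m\chi}\qquad\text{and}\qquad \C(X)=\C(\A^N)^G .
\end{equation}
The first condition is the notion of GIT quotient used in \cite{DG14}; see also \cite{DK07}. The second says that the rational map $\pi:\A^N\dashrightarrow X$ separates general orbits, as it does in all the examples above.

A birational map $X\dashrightarrow X'$ of normal varieties \emph{contracts} a prime divisor $D\subset X$ if $\ord_D$ is not the valuation of a prime divisor of $X'$. We call a normal variety \emph{accessible} if it has a birational map to projective space that contracts only unirational divisors.

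\begin{theorem}\label{intro:quotient}
Let $X$ be a normal projective variety, and let $X\dashrightarrow\PP^r$ be a birational map that contracts $s$ prime divisors, all of them unirational. Put $t=s(r+1)$. Then $X$ is a quotient of $\A^{r+s+t+1}$ by $\Ga^t\rtimes\Gm^{s+1}$.
\end{theorem}

\begin{theorem}\label{intro:obstruction}
Let $X$ be a projective variety that is smooth, or has at worst quotient singularities. If $X$ is a quotient of affine space by any linear algebraic group, then
\[h^{p,0}(X)=0\ \text{ for } p\ne0,\qquad h^{p,1}(X)=0\ \text{ for } p\ne1.\]
\end{theorem}

The first vanishing holds for all unirational varieties, and the second is the new constraint. It rules out, for instance, the smooth intersections of two quadrics in $\PP^5$, which are rational, and all smooth cubic fourfolds. We know of no earlier example of a rational variety that is not a quotient in this sense. For linear actions of reductive groups with no strictly semistable points, Kirwan's surjectivity theorem \cite{Kir84} forces $h^{p,q}=0$ whenever $p\neq q$. Theorem \ref{intro:obstruction} identifies exactly how much of this survives in general: for all $p,q\ge2$ there is a smooth quotient with $h^{p,q}\ne0$ (Remark \ref{rem:sharp}).

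\begin{corollary}\label{intro:examples}\
\begin{enumerate}
\item The following are quotients of affine space by connected solvable groups: normal projective rational surfaces, projective spherical varieties, smooth projective varieties paved by affine spaces, and anything obtained from a smooth variety in this list by successively blowing up smooth unirational centers.
\item An iterated blow-up of $\PP^r$, $r\ge3$, along points and smooth irreducible curves is a quotient of affine space if and only if all the curves are rational.
\item A smooth Fano threefold is a quotient of affine space if and only if $b_3=0$.
\end{enumerate}
\end{corollary}

The two theorems do not amount to a characterization of all quotients. For an iterated blow-up of $\PP^r$ along smooth centers of codimension at least two, they say that it is sufficient for the centers to be unirational, and necessary that they carry no holomorphic forms of positive degree. We cannot decide the cases in between, such as the blow-up along an Enriques surface.

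\subsection{Cox rings and effective divisors}

The action in Theorem \ref{intro:quotient} does not depend on a polarization, and it computes the sections of all line bundles at once.

\begin{theorem}\label{intro:Cox}
In the setting of Theorem \ref{intro:quotient}, let $B=\C[\A^{r+s+t+1}]$.
\begin{enumerate}
\item If $X\to\PP^r$ is a morphism, then $\Cox(X)\cong B^{\Ga^t}$ as $\Cl(X)$-graded rings.
\item If $X$ is smooth, then $\Cox(X)$ is the ring of invariants in $B$ of a closed subgroup of $\Ga^t\rtimes\Gm^{s+1}$.
\end{enumerate}
\end{theorem}

Part (1) is due to Mukai \cite{Muk01} for blow-ups at distinct points, where the action is Nagata's \cite{Nag59}, and to Doran and Giansiracusa \cite[Theorem 1.2]{DG14} for linear centers. Here the centers may be non-linear or infinitely near, and they need not be rational. Unlike \cite{DG14}, we do not claim that the action is free in codimension one.

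\subsection{Moduli of curves beyond genus zero}

In positive genus the two theorems meet at a sharp threshold.

\begin{theorem}\label{intro:Mgn}
Let $n\ge5$.
\begin{enumerate}
\item $\M_{1,n}$ is a quotient of affine space if and only if $n\le10$.
\item $\M_{2,n}$ and $\M_{3,n}$ are quotients of affine space if and only if $n\le9$.
\item If $g\ge2$ and $n\ge10$, then $\M_{g,n}$ is not a quotient of affine space.
\end{enumerate}
\end{theorem}

The spaces $\M_{2,n}$ and $\M_{3,n}$ are rational for $n\le12$ and $n\le14$, respectively \cite{CF07}. So uniformization fails strictly before rationality does. The cause is the holomorphic $11$-form on $\M_{1,11}$, which appears on a boundary divisor as soon as $n=10$. The hypothesis $n\ge5$ serves only to normalize coordinates.

\subsection{Methods and earlier ideas}

In \cite{DG14} the centers are lifted to coordinate subspaces of a larger projective space. We replace this step by an interpolation formula, equation \eqref{eq:x}, which turns any finite set of unirational valuations into coordinate hyperplanes simultaneously. That a divisorial valuation is determined by a finite jet is familiar from the theory of arc spaces \cite{ELM04}. The device of adjoining a parametrization of a center as new coordinates is in the spirit of Asanuma \cite{Asa99}. The obstruction comes from solving a residue problem on affine space and descending the solution. It was suggested by the bookkeeping of exceptional divisors in the work of Lin and Shinder \cite{LS24}, though we do not use their invariants.

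\subsection{Organization}
In \S2 we collect what we need about valuations and Hodge theory. The group action is constructed in \S3, where we prove Theorems \ref{intro:quotient} and \ref{intro:Cox}. Theorem \ref{intro:obstruction} is proved in \S4, independently of \S3. The applications are in \S5.

\section{Background}

\subsection{Divisorial valuations}\label{sec:val}

A \emph{divisorial valuation} of a function field is one of the form $v=\ord_D$, for a prime divisor $D$ on a normal model. We call $v$ unirational if $D$ is. Suppose the field is $\C(\PP^r)$, and choose a homogeneous coordinate $x_j$ with $v(x_l/x_j)\ge0$ for all $l$. For a form $f$ of degree $d$ we put $v(f)=v(f/x_j^d)$. This does not depend on the choice of $j$, and it extends to ratios of forms.

Suppose now that $\pi:\A^N\dashrightarrow X$ is a quotient as in \eqref{eq:def}. A prime divisor $E\subset\A^N$ \emph{lies over} a prime divisor $D\subset X$ if $\ord_E$ restricts on $\C(X)$ to $e_E\ord_D$ for some integer $e_E>0$. In that case $\pi$ induces a dominant rational map $E\dashrightarrow D$.

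\begin{lemma}\label{lem:hit}
The set of prime divisors lying over $D$ is finite, non-empty and $G$-stable.
\end{lemma}

\begin{proof}
These divisors are zeros of the pullback of a uniformizer at $D$, so there are finitely many. The set is stable because $G$ acts trivially on $\C(X)$. Choose $f\in B_{m\chi}$, $m>0$, such that the affine open set $X_f$ meets $D$. Then
\[\OO(X_f)=B[1/f]^G=B[1/f]\cap\C(X).\]
So the restrictions of the valuations $\ord_E$, for $E$ a prime divisor of $\{f\ne0\}$, form a defining family for the Krull ring $\OO(X_f)$. Any defining family contains the valuations of all height one primes \cite[Theorem 12.3]{Mat86}.
\end{proof}

\subsection{Hodge theory and logarithmic forms}\label{sec:hodge}

Cohomology has complex coefficients. A projective variety $X$ with quotient singularities satisfies Poincar\'e duality, and its cohomology is pure \cite[8.2.4]{Del74}. We use three facts from Deligne's theory.

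\begin{enumerate}
\item[(H1)] Let $Z\subset X$ be closed, with components $Z_j$ of codimension $c_j$ and resolutions $\widetilde Z_j$. The kernel of $H^k(X)\to H^k(X\setminus Z)$ is the sum of the images of the Gysin maps $\Gys:H^{k-2c_j}(\widetilde Z_j)\to H^k(X)$, which have Hodge type $(c_j,c_j)$. This is \cite[8.2.8]{Del74}, whose proof uses only purity and duality.
\item[(H2)] If $V\subset\A^m$ is open and $k>0$, then pullback along any morphism $V\to X$ kills $H^k(X)$. Indeed, the image lies in $W_kH^k(V)$, which is the image of $H^k(\PP^m)$ by \cite[3.2.17]{Del71}. This image is zero because the restriction factors through $H^k(\A^m)$.
\item[(H3)] Let $\Delta=\bigcup\Delta_i$ be a simple normal crossing divisor on a smooth projective variety $Y$, and let $\beta_i\in H^0(\Delta_i,\Omega^q)$ satisfy $\sum\Gys(\beta_i)=0$. Then some section of $\Omega_Y^{q+1}(\log\Delta)$ has residues $\beta_i$. This follows from the exact sequence
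\[0\to\Omega_Y^{q+1}\to W_1\Omega_Y^{q+1}(\log\Delta)\to\textstyle\bigoplus_i\Omega^q_{\Delta_i}\to0,\]
whose connecting map is the Gysin map up to a non-zero constant.
\end{enumerate}

A rational form has a \emph{log pole} along a prime divisor $D=\{z=0\}$ if it equals $\frac{dz}z\wedge\phi+\phi'$ with $\phi,\phi'$ regular at the generic point of $D$. Its residue is then $\phi|_D$, and the form is regular along $D$ exactly when the residue vanishes. We call a rational form \emph{logarithmic} if it is a global section of $\Omega_Y^p(\log\Delta)$ for some smooth projective model $Y$ and simple normal crossing divisor $\Delta$. Logarithmic forms are closed \cite[3.2.14]{Del71}. They are preserved by sums and by dominant pullback. They have at worst log poles along every prime divisor of every model, and their residues are again logarithmic. Since $\Omega^1_{\PP^N}(\log H)\cong\OO(-1)^{\oplus N}$ for a hyperplane $H$, we also have:
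\begin{enumerate}
\item[(H4)] A logarithmic form of positive degree that is regular on $\A^N$ is zero.
\end{enumerate}

\section{Main construction}

We first describe a single unirational valuation by a polynomial family of jets. We then combine finitely many such families into one group action.

\subsection{Polynomial families of jets}

Let $u=(u_1,\ldots,u_{r-1})$, $\eta=(\eta_0,\ldots,\eta_r)$ and $z$ be indeterminates.

\begin{lemma}\label{lem:jet}
Let $v$ be a unirational divisorial valuation of $\C(\PP^r)$. For every sufficiently large integer $c$ there is a vector of polynomials $\alpha\in\C[u,z]^{r+1}$ such that
\[\ord_z f\bigl(\alpha(u,z)+z^c\eta\bigr)=v(f)\]
for every non-zero form $f$.
\end{lemma}

\begin{proof}
Write $v=\ord_D$, and number the coordinates so that $v(x_j/x_0)\ge0$ for all $j$. The completion of the valuation ring $\OO_v$ is isomorphic to $\C(D)[[z]]$, and $\C(D)$ embeds in $\C(u)$. We obtain a $\C$-linear embedding $\iota:\C(\PP^r)\to\C(u)((z))$ with $\ord_z\circ\iota=v$. Put $\gamma=(\iota(x_j/x_0))_j\in\C(u)[[z]]^{r+1}$, so that $\ord_zf(\gamma)=v(f)$.

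We claim that $\ord_zf(\gamma+z^c\eta)=v(f)$ for all $f$ once $c$ is large. The ring $\OO_v$ is the localization at a prime ideal $\mathfrak p$ of a finitely generated algebra $S=\C[P_1/Q_1,\ldots,P_a/Q_a]$. Here $P_i$ and $Q_i$ are forms of equal degree, and we may assume that $P_1/Q_1$ is a uniformizer. Take $c\ge2+\max_iv(Q_i)$. Evaluation at $\gamma+z^c\eta$ defines a second embedding
\[\iota':\C(\PP^r)\to\C(u,\eta)((z)),\]
since no non-zero form vanishes there, as one sees by setting $\eta=0$. The values of $P_i$ and $Q_i$ at $\gamma+z^c\eta$ agree modulo $z^c$ with their values at $\gamma$. Hence $\iota'(P_i/Q_i)\equiv\iota(P_i/Q_i)$ modulo $z^{c-v(Q_i)}$, and so $\iota'\equiv\iota$ modulo $z^2$ on $S$. It follows that $\iota'$ sends $S$ to power series, $S\setminus\mathfrak p$ to units, and the uniformizer to a series of order one. Thus $\ord_z\circ\iota'=v$. Since $\gamma_0+z^c\eta_0=1+z^c\eta_0$ is a unit, the claim follows.

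Now write $\gamma=\gamma'+z^c\gamma''$, where $\gamma'$ is polynomial of degree less than $c$ in $z$. Choose $0\ne h\in\C[u]$ such that $\alpha:=h\gamma'$ has entries in $\C[u,z]$. Then
\[\alpha+z^c\eta=h\bigl(\gamma+z^c(h^{-1}\eta-\gamma'')\bigr).\]
The substitution $\eta\mapsto h^{-1}\eta-\gamma''$ is an automorphism of $\C(u)[[z]][\eta]$ that preserves $\ord_z$. As $f$ is homogeneous, the factor $h$ does not affect the order either.
\end{proof}

\subsection{The group action}\label{sec:action}

Let $v_1,\ldots,v_s$ be unirational divisorial valuations of $\C(\PP^r)$. Fix an integer $c$ that is large enough for all of them, and let $\alpha_1,\ldots,\alpha_s$ be given by Lemma \ref{lem:jet}. Let $B$ be the polynomial ring in the variables
\[\xi=(\xi_0,\ldots,\xi_r),\qquad e_i,\ \sigma_i,\ \tau_i,\ u_i=(u_{i,1},\ldots,u_{i,r-1})\quad(1\le i\le s).\]
We write $w$ for the list of all $\sigma_i,\tau_i,u_{i,j}$, which has length $t=s(r+1)$, and we put $e=e_1\cdots e_s$. Define a vector $x=(x_0,\ldots,x_r)\in B^{r+1}$ by
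\begin{equation}\label{eq:x}
x=F(w)+e^c\xi,\qquad F(w)=\sum_{i=1}^s\sigma_i\,(e/e_i)^c\,\alpha_i(u_i,\tau_ie_i),
\end{equation}
where the dependence of $F$ on the $e_i$ is suppressed. Solving for $\xi$ gives
\begin{equation}\label{eq:loc}
B[1/e]=\C[x,w,e_1^{\pm1},\ldots,e_s^{\pm1}],
\end{equation}
and the listed generators are algebraically independent.

We let $\lambda\in\Ga^t$ act by
\begin{equation}\label{eq:action}
e_i\mapsto e_i,\qquad w\mapsto w+e^c\lambda,\qquad\xi\mapsto\xi-\frac{F(w+e^c\lambda)-F(w)}{e^c}.
\end{equation}
The last expression is a polynomial. In the coordinates \eqref{eq:loc} this rule fixes $x$ and the $e_i$ and translates $w$, so it is indeed a group action.

Next we grade $B$ by the lattice $\Z H\oplus\bigoplus_i\Z E_i$, setting
\begin{gather*}
\deg e_i=E_i,\qquad\deg\tau_i=-E_i,\qquad\deg u_{i,j}=0,\\
\deg\sigma_i=H-c\sum_{l\ne i}E_l,\qquad\deg\xi_j=H-c\sum_lE_l .
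\end{gather*}
Each $x_j$ is then homogeneous of degree $H$. The formulas \eqref{eq:action} become homogeneous if we give $\lambda_a$ the degree $\deg w_a-c\sum_lE_l$. So the torus of the grading normalizes $\Ga^t$, and we have an action of $G=\Ga^t\rtimes\Gm^{s+1}$ on $\A^{r+s+t+1}$.

\begin{proposition}\label{prop:inv}
We have $\C(\A^{r+s+t+1})^G=\C(x_1/x_0,\ldots,x_r/x_0)$. The component of $B^{\Ga^t}$ of degree $dH-\sum m_iE_i$ is
\[\bigl\{f(x)\,e_1^{-m_1}\cdots e_s^{-m_s}\ :\ f\text{ a form of degree }d\text{ with }v_i(f)\ge m_i\text{ for all }i\bigr\}.\]
\end{proposition}

\begin{proof}
By \eqref{eq:loc}, the $\Ga^t$-invariant rational functions are $\C(x,e_1,\ldots,e_s)$, and the first assertion follows by taking degree zero. Likewise $B[1/e]^{\Ga^t}=\C[x,e_1^{\pm1},\ldots,e_s^{\pm1}]$. Its component of degree $dH-\sum m_iE_i$ consists of the elements $f(x)\prod e_i^{-m_i}$ with $f$ a form of degree $d$. Such an element lies in $B$ exactly when $\ord_{e_i}f(x)\ge m_i$ for all $i$. So it suffices to show that $\ord_{e_i}f(x)=v_i(f)$.

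Fix $i$, and let $k$ be the field generated by all variables other than $e_i$ and $\xi$. Put $z=\tau_ie_i$ and $\rho=\sigma_i(e/e_i)^c\in k^\times$. Every term of \eqref{eq:x} except the $i$th summand of $F$ is divisible by $e_i^c$, and we have
\[x=\rho\bigl(\alpha_i(u_i,z)+z^c\eta\bigr),\qquad
\eta=\rho^{-1}\tau_i^{-c}\Bigl((e/e_i)^c\xi+\sum_{l\ne i}\sigma_l\,\bigl(e/(e_ie_l)\bigr)^c\alpha_l(u_l,\tau_le_l)\Bigr).\]
Thus $\eta$ is obtained from $\xi$ by an invertible affine substitution over $k$, and $k[e_i,\xi]=k[z,\eta]$. Lemma \ref{lem:jet} now gives $\ord_{e_i}f(x)=v_i(f)$.
\end{proof}

\subsection{Sections of line bundles and the existence theorems}

\begin{proof}[Proof of Theorems \ref{intro:quotient} and \ref{intro:Cox}]
Identify $\C(X)$ with $\C(\PP^r)$, and apply \S\ref{sec:action} to the valuations $v_1,\ldots,v_s$ of the contracted divisors. Proposition \ref{prop:inv} gives $\C(X)=\C(\A^{r+s+t+1})^G$.

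Let $L$ be a Cartier divisor on $X$. For a divisorial valuation $v$, let $v(L)$ be the value of $v$ on a local equation of $L$ at the center of $v$. A rational function $\phi$ lies in $H^0(X,L)$ if and only if
\begin{equation}\label{eq:sec}
v(\phi)+v(L)\ge0
\end{equation}
for the valuations $v$ of the prime divisors of $X$. In that case \eqref{eq:sec} holds for every divisorial valuation. So we may equally well impose \eqref{eq:sec} on the larger set consisting of $v_1,\ldots,v_s$ and the valuations of all prime divisors $P\subset\PP^r$.

Let $f_L$ be a ratio of forms with divisor $\sum_P\ord_P(L)P$ on $\PP^r$. Let $d$ be its degree, and put $m_i=v_i(f_L)-v_i(L)$. Then $\phi\in H^0(X,L)$ if and only if $\phi f_L$ is a form of degree $d$ with $v_i(\phi f_L)\ge m_i$ for all $i$. By Proposition \ref{prop:inv}, the map $\phi\mapsto\phi f_L\prod e_i^{-m_i}$ is an isomorphism
\begin{equation}\label{eq:iso}
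H^0(X,L)\cong B_{\chi_L},\qquad\chi_L=dH-\textstyle\sum m_iE_i .
\end{equation}
The character $\chi_L$ is additive in $L$ and vanishes on principal divisors. On a free group of Cartier divisors we may choose $f_L$ multiplicatively, and then the maps \eqref{eq:iso} respect products. Taking the multiples of an ample $L$ proves Theorem \ref{intro:quotient}.

Suppose $X\to\PP^r$ is a morphism. Then $\Cl(X)$ is freely generated by the pullback $H$ of a hyperplane and the exceptional divisors $E_i$. The sections of $dH-\sum m_iE_i$ are the forms of degree $d$ with $v_i(f)\ge m_i$ for all $i$. So Theorem \ref{intro:Cox}(1) is Proposition \ref{prop:inv}.

Finally, suppose $X$ is smooth. Being rational, it has a finitely generated free Picard group. The map $L\mapsto\chi_L$ is injective on $\Pic(X)$, because if $\chi_L=0$ then both $L$ and $-L$ have sections by \eqref{eq:iso}. Let $T'\subset\Gm^{s+1}$ be the common kernel of the $\chi_L$. Then the invariant ring of $\Ga^t\rtimes T'$ is $\bigoplus_{L\in\Pic(X)}B_{\chi_L}\cong\Cox(X)$.
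\end{proof}

\begin{remark}
Nothing in this section uses the characteristic. Theorems \ref{intro:quotient} and \ref{intro:Cox} hold over any algebraically closed field.
\end{remark}

\section{The obstruction}

\subsection{Prescribing residues}

On affine space, any holomorphic form on a resolution of a hypersurface is the residue of a logarithmic form. In positive degree the solution is unique, so it has to be compatible with every group action that preserves the data. Quotients therefore inherit the same property.

\begin{proposition}\label{prop:residue}
Let $X$ be a quotient of affine space and $D\subset X$ a prime divisor. Let $\beta$ be a holomorphic $q$-form on a resolution of $D$, with $q\ge1$. Then there is a closed rational $(q+1)$-form on $X$ that has a log pole with residue $\beta$ along $D$ and is regular along all other prime divisors.
\end{proposition}

\begin{proof}
Let $\pi:\A^N\dashrightarrow X$ be the quotient map and $G$ the group. Let $\mathcal S$ be the set of prime divisors of $\A^N$ lying over $D$. For $E\in\mathcal S$ put $\beta_E=e_E\,\pi^*\beta$. This form is holomorphic on any smooth projective model of $E$.

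\emph{Step 1: a form upstairs.} Take a log resolution $Y\to\PP^N$ of the union of the hyperplane at infinity and the closures of the $E\in\mathcal S$. Let $\Delta'$ be the union of the exceptional divisors and the strict transform of the hyperplane at infinity. Then $Y\setminus\Delta'$ is an open subset of $\A^N$. By (H2), the class $\sum_E\Gys(\beta_E)\in H^{q+1,1}(Y)$ vanishes on it. By (H1), this class is a sum of Gysin images of holomorphic $q$-forms on the components of $\Delta'$. So (H3) gives a logarithmic $(q+1)$-form $\omega$ that has residue $\beta_E$ along each $E\in\mathcal S$ and no other poles in $\A^N$.

\emph{Step 2: $\omega$ is invariant.} Any $g\in G$ permutes $\mathcal S$, preserves the integers $e_E$, and satisfies $\pi\circ g=\pi$. Hence $g^*\omega$ has the same residues in $\A^N$ as $\omega$. The difference $g^*\omega-\omega$ is logarithmic and regular on $\A^N$, so it vanishes by (H4).

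\emph{Step 3: $\omega$ is killed by the Lie algebra.} The Lie algebra of $G$ is spanned by those of its subgroups $\Gamma$ isomorphic to $\Ga$ or $\Gm$. Fix such a subgroup, with coordinate $y$, and let $\theta$ be $dy$ or $dy/y$ respectively. Let $\partial$ be the corresponding vector field on $\A^N$, and put $\omega'=i_\partial\omega$. If $a:\Gamma\times\A^N\to\A^N$ is the action and $\mathrm{pr}$ the projection, then invariance of $\omega$ gives
\[a^*\omega-\mathrm{pr}^*\omega=\theta\wedge\mathrm{pr}^*\omega'.\]
The left side is logarithmic. If $\Gamma=\Ga$, this forces $\omega'=0$, since otherwise the right side has a double pole along $y=\infty$.

If $\Gamma=\Gm$, then $\omega'$ is the residue along $y=0$, so it is logarithmic. We check that it is regular along each $E=\{z=0\}$ in $\mathcal S$. Write $\omega=\frac{dz}z\wedge\phi+\phi'$ with $\phi|_E=\beta_E$. The connected group $\Gamma$ preserves $E$, so $\partial$ is tangent to $E$, and $\omega'+\frac{dz}z\wedge i_\partial\phi$ is regular along $E$. Since $E\dashrightarrow D$ is $\Gamma$-invariant, $(i_\partial\phi)|_E=i_\partial\beta_E=0$. So $\omega'$ has no residue along $E$. Thus $\omega'$ is regular on $\A^N$, and as its degree is $q\ge1$ it vanishes by (H4).

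\emph{Step 4: descent.} Since $\C(X)=\C(\A^N)^G$, Rosenlicht's theorem \cite[\S2.3]{PV94} shows that the vector fields of $G$ span the kernel of $d\pi$ at a general point. By Step 3 we may therefore write $\omega=\sum f_I\,dy_I$, where the $y_j$ form a transcendence basis of $\C(X)$. By Step 2 the $f_I$ are invariant. Hence $\omega=\pi^*\omega_0$ for a rational form $\omega_0$ on $X$, which is closed because $\omega$ is.

Let $D'$ be any prime divisor of $X$. By Lemma \ref{lem:hit} some prime divisor $E'\subset\A^N$ lies over it. Choose a uniformizer $z$ at $D'$, and lifts $y_j$ of a transcendence basis of $\C(D')$. Then $dz/z$ and the $dy_j$ form a basis of $\Omega^1(\log D')$ at the generic point of $D'$. In characteristic zero their pullbacks form part of a basis of $\Omega^1(\log E')$ at the generic point of $E'$. As $\pi^*\omega_0$ has at worst a log pole along $E'$, it follows that $\omega_0$ has at worst a log pole along $D'$. Moreover the residue of $\omega$ along $E'$ is $e_{E'}$ times the pullback of the residue of $\omega_0$. So the residue of $\omega_0$ is $\beta$ if $D'=D$, and zero otherwise.
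\end{proof}

\subsection{Vanishing of Hodge numbers}

\begin{proof}[Proof of Theorem \ref{intro:obstruction}]
Since $X$ is unirational, there are a smooth dense open set $V\subset X$ and a finite \'etale cover $V'\to V$ with $V'$ open in an affine space. Pullback from $V$ to $V'$ is injective on cohomology. So by (H2), every class of positive degree on $X$ vanishes on $V$. By (H1), we get $H^{p,0}(X)=H^{0,p}(X)=0$ for $p>0$. We also get that $H^{p,1}(X)$ is spanned by classes $\Gys(\beta)$, where $\beta$ is a holomorphic $(p-1)$-form on a resolution of a prime divisor $D$.

Let $p\ge2$, and let $\omega_0$ be the form that Proposition \ref{prop:residue} associates to such a $\beta$. Choose a smooth open set $X^0\subset X$ with complement of codimension at least two, such that $D^0=D\cap X^0$ is smooth and the resolution of $D$ is an isomorphism over it. The Gysin sequence
\[H^p(X^0\setminus D^0)\longrightarrow H^{p-1}(D^0)\longrightarrow H^{p+1}(X^0)\]
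is exact, and its first map sends the class of $\omega_0$ to a non-zero multiple of $\beta|_{D^0}$. Hence $\Gys(\beta)$ vanishes on $X^0$. By (H1), it is a sum of classes of types $(a,b)$ with $a,b\ge2$. But it has type $(p,1)$, so it is zero.
\end{proof}

\begin{remark}\label{rem:sharp}
No other Hodge number is forced to vanish. Recall that blowing up a smooth center $Z$ of codimension at least two adds a summand $H^{p-1,q-1}(Z)$ to $H^{p,q}$. Given $p,q\ge2$, choose a smooth projective $W$ with $h^{p-2,q-2}(W)\ne0$. Let $Z$ be the blow-up of a large projective space along $W$, and let $X$ be the blow-up of a larger projective space along $Z$. Then $h^{p,q}(X)\ne0$. Since $Z$ is rational, $X$ is a quotient by Theorem \ref{intro:quotient}.
\end{remark}

\section{Applications}

\subsection{Criteria for accessibility}

The use of monoid hypersurfaces in part (3) below follows Mella and Polastri \cite{MP09}.

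\begin{lemma}\label{lem:access}
A normal variety $X$ is accessible in each of the following cases.
\begin{enumerate}
\item There is a birational map from $X$ to an accessible variety that contracts only unirational divisors.
\item $X$ is a finite disjoint union of locally closed subsets of the form $\A^a\times\Gm^b$.
\item $X=\PP(\mathcal E)$ for a vector bundle $\mathcal E$ on an open subset $V$ of a smooth toric variety.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A divisor contracted by a composite is contracted by the first map, or else is birational to a divisor contracted by the second.

(2) The dense piece embeds in projective space as an open set. A prime divisor outside it is birational to another piece, hence rational.

(3) The preimage in $X$ of a rational divisor of $V$ is rational. So by (1) we may remove rational divisors from $V$, and in particular assume $V\subset\A^m$. Outside a closed subset of codimension at least two, $\mathcal E$ is filtered by subbundles with line bundle quotients. Let $Z\subset\A^m$ be the union of the closure of this subset with the components of $\A^m\setminus V$ of codimension at least two.

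Each component of $Z$ lies on a rational hypersurface. Indeed, in general coordinates it projects birationally onto its image in $\A^{m-1}$. So it satisfies an equation $Qx_m=P$ with $P,Q\in\C[x_1,\ldots,x_{m-1}]$ coprime and $Q\ne0$. After these hypersurfaces are removed, $V$ is affine with trivial Picard group and $\mathcal E$ is an iterated extension of line bundles. So $\mathcal E$ is trivial there, and its projectivization is isomorphic to an open subset of a product of projective spaces, which is accessible by (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:examples}]
(1) A curve contracted by a birational map from a surface to $\PP^2$ appears in a sequence of point blow-ups of $\PP^2$, so it is rational. A spherical variety has finitely many Borel orbits, each of the form $\A^a\times\Gm^b$. So Lemma \ref{lem:access}(2) applies to spherical varieties and to affine pavings. The exceptional divisor over a smooth unirational center is unirational, so Lemma \ref{lem:access}(1) handles the blow-ups. Now apply Theorem \ref{intro:quotient}.

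(2) Sufficiency is a case of (1). Necessity follows from Theorem \ref{intro:obstruction}, since $h^{2,1}$ is the sum of the genera of the curves.

(3) For a Fano threefold $b_3=2h^{2,1}$, which gives necessity. Suppose $b_3=0$. We use the classification of Iskovskikh and Mori--Mukai \cite{IP99,MM83}. If $X$ is the blow-up of another smooth Fano threefold along a smooth curve, then the curve is rational and that threefold has $b_3=0$. By Lemma \ref{lem:access}(1) we may therefore assume that $X$ is primitive.

The primitive Fano threefolds with $b_2\ge2$ and $b_3=0$ are projectivized vector bundles over $\PP^2$ or $\PP^1\times\PP^1$ (families 2-24, 2-32, 2-34, 2-35, 2-36, 3-27 and 3-31). They are accessible by Lemma \ref{lem:access}(3). Those with $b_2=1$ and $b_3=0$ are $\PP^3$, the quadric $Q$, and the threefolds $V_5$ and $V_{22}$. There are birational maps
\[V_{22}\dashrightarrow V_5\dashrightarrow Q\dashrightarrow\PP^3,\]
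given by double projection from a line, projection from a line, and projection from a point \cite[Chapters 3 and 4]{IP99}. Each contracts a single surface, birationally ruled over a rational quintic, a twisted cubic and a conic, respectively. These surfaces are rational, so Lemma \ref{lem:access}(1) applies.
\end{proof}

\subsection{Moduli of pointed curves}

\begin{proof}[Proof of Theorem \ref{intro:Mgn}]
\emph{Non-existence.} The spaces $\M_{g,n}$ have quotient singularities, so Theorem \ref{intro:obstruction} applies to them. Pullback along a forgetful morphism is injective on cohomology. There is a non-zero class $\beta\in H^{11,0}(\M_{1,11})$; see \cite{GP03}. This excludes $g=1$ and $n\ge11$.

For (3) it suffices to know that $H^{12,1}(\M_{g,10})\ne0$ for $g\ge2$. These groups are studied in \cite{CLPW24}, and we recall the short argument. Consider the gluing map $\kappa:\MM_{1,11}\times\MM_{g-1,1}\to\MM_{g,10}$ of stacks. The class $\kappa_*(\beta\otimes1)$ has type $(12,1)$. The excess intersection formula \cite[Appendix A]{GP03} expresses its pullback under $\kappa$ as $-\beta\psi_{11}\otimes1-\beta\otimes\psi_1$, plus terms in which $\beta$ is restricted to a boundary divisor of $\MM_{1,11}$. Those terms and $\beta\psi_{11}$ vanish for dimension reasons, while $\beta\otimes\psi_1\ne0$. So $\kappa_*(\beta\otimes1)\ne0$.

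\emph{Existence.} Let $g=1$ and $5\le n\le10$, or let $g\in\{2,3\}$ and $5\le n\le9$. By Theorem \ref{intro:quotient} it suffices to show that $\M_{g,n}$ is accessible. We use that $M_{h,k}$ for $h\le3$, and the hyperelliptic locus in $M_{3,k}$, are unirational when $k\le10$ \cite{Bel98,CF07,Cas12}. In our range, it follows that every boundary divisor parameterizing reducible curves is unirational.

In each genus we place the pointed curve in a normal form, as a member of a linear system on a toric surface. The curves in normal form make up an open subset $P^0$ of a projective bundle $P$. Its base is the space of positions of the points not fixed by the normalization, restricted to the open set where all the points impose independent conditions. So $P$ is accessible by Lemma \ref{lem:access}(3). We take $P^0$ to consist of irreducible nodal curves with distinct smooth marked points. The normal form is unique, so $P^0\to\M_{g,n}$ is injective. It is also dominant, hence an open immersion by Zariski's main theorem. In each case the normalization applies to a general irreducible nodal curve, so the image meets the boundary divisor of irreducible curves. By Lemma \ref{lem:access}(1), it remains to list the smooth curves that are omitted and to check that they form unirational loci.

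\emph{Genus one.} Embed the curve as a plane cubic by $|p_1+p_2+p_n|$, and move $p_1,\ldots,p_4$ to the standard projective frame. The point $p_n$ is recovered as the third point on the line through $p_1$ and $p_2$, so we record only the cubic and $p_5,\ldots,p_{n-1}$. The normalization fails when $p_i+p_j+p_k\sim p_1+p_2+p_n$ for some $i<j<k\le4$. By Riemann--Roch, the points $p_1,\ldots,p_{n-1}$ impose independent conditions on cubics unless $n=10$ and $p_1+\cdots+p_9\sim3(p_1+p_2+p_{10})$. Each of these relations determines one marked point from the others. So each omitted locus is empty or birational to $M_{1,n-1}$.

\emph{Genus two.} The canonical pencil $x$, together with a section $y$ of $3K$, embeds the curve in the total space of $\OO_{\PP^1}(3)$. Its equation has the form $a_0y^2+a_3y+a_6=0$, with $a_j$ a binary form of degree $j$. We normalize so that $x$ takes the values $0,1,\infty$ at $p_1,p_2,p_3$, so that $y$ vanishes at $p_1,\ldots,p_4$, and so that $y(p_5)=1$ in the standard chart. This is possible, and unique, unless two of $p_1,\ldots,p_5$ lie in one fiber of $x$ or all five lie on a section of $\OO_{\PP^1}(3)$. The linear system cuts out $|6K|$, and $12-n>2$. So distinct points on a smooth member always impose independent conditions. Each omitted locus is therefore the image of an open subset of a projective bundle over an irreducible rational variety of special configurations. It is thus irreducible and unirational.

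\emph{Genus three.} Embed the curve canonically as a plane quartic, and move $p_1,\ldots,p_4$ to the standard frame. This fails on the hyperelliptic locus, which is unirational, and when three of these four points are collinear. Quartics cut out $|4K|$, and $16-n>4$, so the points again impose independent conditions. As in genus two, each collinearity locus is irreducible and unirational.
\end{proof}

\end{document}
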